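# Computing Twin-Width Exactly Parameterized by the Feedback Edge Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabán, Ganian and Rocton showed that twin-width can be approximated with an additive error of one in fixed-parameter time when the parameter is the feedback edge number $k$, and suggested that the error can be avoided. We confirm this. We obtain (1) an algorithm which computes an optimal contraction sequence of an $n$-vertex graph in time $2^{O(k^{3.5}\log k)}+n^{O(1)}$, and (2) a reduction to $O(k\log k)$ vertices at the cost of an additive error of one, where the best previous bound was quadratic. Both results rely on rerouting the long paths of the graph through an auxiliary subcubic network without making any of them longer.

## 1 Introduction

Twin-width, introduced by Bonnet, Kim, Thomassé and Watrigant [7], measures how well a graph can be reduced to a single vertex by merging vertices with similar neighborhoods. First-order model checking is fixed-parameter tractable on graphs of bounded twin-width, provided that such a *contraction sequence* comes with the input. Finding the sequence is difficult: deciding whether the twin-width is at most $4$ is NP-complete [5], and no fixed-parameter approximation parameterized by twin-width is known.

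Balabán, Ganian and Rocton [2] therefore proposed to study the problem under more restrictive parameters. For the feedback edge number $k$, they solved the case of twin-width at most $2$ exactly. For general graphs $G$, they computed a sequence of width at most $\mathrm{tww}(G)+1$, with a non-elementary dependence on $k$. They later reduced the instance to $O(k^2)$ vertices, which gives the same error in time $2^{O(k^2\log k)}+n^{O(1)}$ [3]; see also the journal version [4].

Exact fixed-parameter algorithms have since been found for vertex integrity by Ganian and Rocton [10], and for treedepth by Depian, Ganian, Greilhuber, Gründel and Wietheger [9]. Both parameters are unbounded on long cycles, so these results do not cover the feedback edge number. To the best of our knowledge, the question of removing the additive error, raised in [2], has remained open.

**Contribution.** Our main result answers this question.

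**Theorem 1.** *An optimal contraction sequence of an $n$-vertex graph with feedback edge number $k$ can be computed in time $2^{O(k^{3.5}\log k)}+n^{O(1)}$.*

This algorithm is slower than the approximation of [3]. Our second result improves on that approximation as well.

**Theorem 2.** *Given an $n$-vertex graph $G$ with feedback edge number $k$, one can compute in polynomial time a trigraph $H'$ with $O(k\log k)$ vertices and $\mathrm{tww}(H')\le \mathrm{tww}(G)$, such that any contraction sequence of $H'$ of width $w$ can be turned in polynomial time into one of $G$ of width at most $\max\{4,w+1\}$. Moreover, a contraction sequence of $G$ of width at most $\mathrm{tww}(G)+1$ can be computed in time $2^{O(k\log^2k)}+n^{O(1)}$.*

**Proof Overview and Techniques.** We start from the preprocessing of [2], which leaves a trigraph $H$ on $O(k)$ vertices and $O(k)$ red paths of arbitrary length. The earlier algorithms lose one unit of width in two places. Their operations on paths need red degree $4$, even if the twin-width is $3$, and they may give a vertex of $H$ one more red neighbor than it has in an optimal sequence.

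Section 3 treats width $3$ separately. Few operations on paths are possible at this width, a phenomenon which Ahn, Chakraborti, Hendrey and Oum [1] studied for subdivisions of multigraphs. We show that all but $O(k)$ contractions can be assumed to shorten a path or to slide a branching point along it. This lets us bound the lengths that the paths need.

For larger widths, Section 4 allows the paths to run through any subcubic red *network* which connects their ends by routes that are no longer than the paths. This extends the folding of paths onto a virtual binary tree used by Bergé, Bonnet and Déprés [5].

In Section 5 we choose an extremal network. It has $O(k^2)$ branching points, for the same reason as a union of consistently chosen shortest paths does (Coppersmith and Elkin [8]). The key step is that its contraction sequences also merge only $O(k^2)$ pairs of untouched path vertices. If two routes were merged with each other too often, one could switch onto the other at no cost in length or width. Consequently, each trigraph in the sequence has a short description once path lengths are forgotten. Finding a sequence then becomes a path problem with budgets in a digraph whose size depends only on $k$.

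Finally, Section 6 proves Theorem 2. As in [3], we follow a sequence for $H$ while keeping at most one outside neighbor per vertex. The new ingredient is a network of logarithmic diameter which supports this.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and take logarithms to base $2$. The *length* $|P|$ of a path $P$ is its number of edges, and $P[x,y]$ is its subpath between $x$ and $y$. The *feedback edge number* of a graph is the least number of edges whose deletion leaves a forest. In asymptotic bounds we assume $k\ge2$. We also assume that the input graph is connected, since components can be contracted separately.

**Twin-Width.** A *trigraph* is a simple graph whose edges are black or red; a graph is a trigraph without red edges. Adjacency and degree ignore colors, while the *red degree* counts only red edges. *Contracting* distinct vertices $u,v$ replaces them by a new vertex $w$. The edge $wx$ is black if $ux$ and $vx$ are both black, absent if both are absent, and red otherwise.

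A *contraction sequence* reduces a trigraph $X$ to one vertex by contractions. Its *width* is the largest red degree in any of its trigraphs, including $X$. A *$d$-sequence* is one of width at most $d$, and $\mathrm{tww}(X)$ is the least $d$ for which a $d$-sequence exists. The *bag* of a vertex in the sequence is the set of vertices of $X$ contracted into it. Each trigraph in the sequence is determined by its bags: two bags are joined by a black edge if all pairs between them are black edges, by no edge if no pair is an edge, and by a red edge otherwise.

A vertex is *red* if it has no incident black edge, and an *anchor* otherwise. A *link* is a red vertex of degree $2$. Every other vertex is a *node*.

**Preliminary Observations and Remarks.** We use the following facts throughout. The first is obtained by restricting all bags, and the second is immediate from the definition of a contraction.

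**Observation 3.**

1. *If $X'$ is an induced subtrigraph of $X$, or arises from one by deleting red edges, then any $d$-sequence of $X$ yields a $d$-sequence of $X'$ in polynomial time.*
2. *Contracting two red vertices $u,v$ creates a red vertex with neighborhood $(N(u)\cup N(v))\setminus\{u,v\}$ and increases no other red degree. In particular, contracting a link with a red neighbor does not increase the maximum red degree.*

**Definition 4.** A trigraph $G$ is an *$(H,\mathcal P)$-graph* if $\mathcal P=\{P_1,\dots,P_m\}$ is a set of vertex-disjoint paths of links, each of length at least $2$, and $H$ is obtained from $G$ by deleting their inner vertices. The ends $s_i,t_i$ of $P_i$ are called *terminals*, and we write $\ell_i=|P_i|$.

Each terminal has exactly one neighbor in $H$. We need three results of Balabán, Ganian and Rocton. Item 2 is their reduction to *tidy* $(H,\mathcal P)$-graphs. To match Definition 4, we extend each of their paths by its two connectors, which are links by tidiness.

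**Theorem 5** ([2, Theorem 1], [2, Sections 3 and 4], [3, Theorem 8]). *Let $G_0$ be a connected $n$-vertex graph with feedback edge number $k$.*

1. *In time $2^{O(k\log k)}+n^{O(1)}$, one can compute an optimal contraction sequence of $G_0$ or determine that $\mathrm{tww}(G_0)\ge3$.*
2. *In polynomial time, one can compute either an optimal contraction sequence of $G_0$ of width at most $2$, or a connected $(H,\mathcal P)$-graph $G$ with $|V(H)|\le112k$, $|\mathcal P|\le4k$ and $\mathrm{tww}(G)=\mathrm{tww}(G_0)$. In the latter case, any $d$-sequence of $G$ yields a $d$-sequence of $G_0$ in polynomial time.*
3. *$\mathrm{tww}(G_0)=O(\sqrt k)$.*

## 3 Sliding at Width Three

In this section we decide whether an $(H,\mathcal P)$-graph has a $3$-sequence. All trigraphs considered here are connected and have red degree at most $3$.

A *run* is a component of the subtrigraph induced by the links. It is a path unless the whole trigraph is a red cycle, and red cycles have twin-width $2$. For $B\ge3$, let $X^{[B]}$ be obtained from $X$ by contracting adjacent links until each run of more than $B$ vertices has exactly $B$. By Observation 3,
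$$\mathrm{tww}(X)\le\mathrm{tww}(X^{[B']})\le\mathrm{tww}(X^{[B]})\qquad\text{for }B'\ge B.$$
Our goal is to bound the value of $B$ needed to retain a $3$-sequence.

**Definition 6.** A *shortening* contracts a link with a red neighbor, provided that the two have no common neighbor. A *slide* contracts two non-adjacent links which have exactly one common neighbor, provided that this neighbor is red and has degree $3$. Every other contraction is an *event*.

After a slide, the common neighbor is a link and the new vertex has degree $3$. Thus neither shortenings nor slides change the number of nodes. We first show that few events are needed.

**Lemma 7.** *If $X$ has at most $N\ge1$ nodes and $\mathrm{tww}(X)\le3$, then $X$ has a $3$-sequence with $O(N)$ events in which every trigraph has $O(N)$ nodes.*

*Proof.* A *red leaf* is a red vertex of degree $1$. We build the sequence step by step, always using the first applicable rule.

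- (R1) If a red leaf has a red neighbor, contract the two.
- (R2) Take the first pair $u,v$ contracted by some $3$-sequence of the current trigraph. If they are non-adjacent links whose only common neighbor $x$ is a link, contract $u$ with $x$.
- (R3) Otherwise, contract $u$ with $v$.

Each rule keeps the twin-width at most $3$. This is clear for (R3), and (R1) just deletes a vertex. Rule (R2) is a shortening. If we follow it by contracting the new vertex with $v$, we obtain the same trigraph as by contracting $u$ with $v$ and deleting $x$, so Observation 3 applies.

To count the events, consider five quantities:

- $a$, the number of anchors;
- $c$, the number of components induced by the red vertices;
- $\rho$, the number of red edges minus the number of red vertices;
- $b$, the number of red edges incident to an anchor;
- $z$, the number of red leaves.

Initially all five are at most $O(N)$, and $\rho\ge-c$ always holds.

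In any contraction, only the new vertex and its at most three red neighbors can change their status as an anchor, a link or a red leaf. All new red edges are incident to the new vertex, and no component of red vertices is split. Hence each of the five quantities, and the number of nodes, grows by at most $4$ per step.

We claim that each event decreases one of $a,c,\rho,b,z$ without increasing any earlier one in this list. A contraction involving an anchor decreases $a$. So suppose that the contracted vertices $u,v$ are red. Then $a$ is unchanged, and $c$ and $b$ do not increase. Let $j$ be the number of common neighbors of $u$ and $v$, plus one if they are adjacent. Then $\rho$ changes by $1-j$. There are three cases.

1. The event comes from (R1). Then $j=1$, and $z$ decreases, since the neighbor of the leaf is not a link.
2. It comes from (R3), and $u$ or $v$ is a red leaf. The neighbor of this leaf is an anchor, so the leaf forms a component of red vertices by itself. Hence $c$ decreases.
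3. It comes from (R3), and both $u$ and $v$ have degree at least $2$. If $j\ge2$, then $\rho$ decreases. As the new vertex has degree at most $3$, we cannot have $j=0$. Let $j=1$. If $u,v$ were adjacent, one of them would be a link and the contraction would be a shortening. So they are non-adjacent, and both are links. Their common neighbor is not a link by (R2), and it is not red of degree $3$ since the step is not a slide. It is therefore an anchor, and $b$ decreases.

This proves the claim. Shortenings and slides increase none of the five quantities. Consequently, the non-negative integer
$$10^4a+10^3c+10^2\rho+10b+z$$
starts at $O(N)$, never increases, and decreases at each event. There are thus $O(N)$ events, each adding at most four nodes. ∎

We now work backwards through such a sequence. The next lemma handles a single event.

**Lemma 8.** *Let $Z$ be obtained from $Y$ by one contraction. If $\mathrm{tww}(Z^{[B]})\le3$, then $\mathrm{tww}(Y^{[9B+8]})\le3$.*

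*Proof.* We may assume that $Y$ is not a red cycle. Let $S$ consist of the contracted vertices $u,v$ and their red neighbors, so that $|S|\le8$. Deleting $S$ cuts each run of $Y$ into at most nine pieces. Let $Y^*$ be obtained from $Y$ by shortening each piece of more than $B$ vertices to $B$ vertices. Every run of $Y^*$ has at most $9B+8$ vertices, so $Y^*$ can be reached from $Y^{[9B+8]}$ by shortenings.

The pieces are also paths of links in $Z$. Hence contracting $u$ and $v$ in $Y^*$ gives a copy of $Z$ in which every run is either intact or has kept at least $B$ vertices. Further shortenings lead to $Z^{[B]}$. ∎

Between two events, a long run can be used up by slides in order to lengthen another. We show that only a bounded amount of this is useful.

**Lemma 9.** *Let $X$ have at most $N\ge1$ nodes, and let $Y$ be obtained from $X$ by shortenings and slides. If $\mathrm{tww}(Y^{[B]})\le3$, then $\mathrm{tww}(X^{[3NB]})\le3$.*

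*Proof.* We may assume that $X$ is not a red cycle. Its *skeleton* $T$ is obtained by replacing each run by a red edge; loops and parallel edges may arise. For a vector $\nu\ge0$ of integers indexed by the red edges of $T$, let $T(\nu)$ be obtained by subdividing each red edge $e$ exactly $\nu(e)$ times, then deleting loops and merging parallel edges. All these trigraphs have red degree at most $3$. Write $X=T(\lambda)$.

For every red vertex $v$ of degree $3$ in $T$ and each of the three edge-ends at $v$, define a *slide vector* $\sigma$. It *lengthens* the edge of the chosen end by one and *shortens* the edge of each of the other two ends by one. A slide adds a slide vector to the current vector, and a shortening decreases one coordinate by one. Hence $Y^{[B]}=T(\mu)$ for a vector $\mu$ with entries at most $B$ such that
$$\lambda+\sum_\sigma x_\sigma\,\sigma\ \ge\ \mu \tag{1}$$
for some integers $x_\sigma\ge0$. Choose a solution of (1) minimizing $\sum_\sigma x_\sigma$, and call $\sigma$ *used* if $x_\sigma>0$. Say that $\sigma$ *feeds* $\sigma'$ if $\sigma'$ shortens the edge that $\sigma$ lengthens.

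The feeding relation on used vectors has no directed cycle, not even a loop. Indeed, the vectors on such a cycle would sum to at most $0$ in every coordinate, so we could decrease each of their multiplicities by one. Two different slide vectors at the same vertex feed each other, so each vertex has at most one used vector.

Let a used vector $\sigma$ at $v$ lengthen $e$. Then $e$ is not a loop, as otherwise $\sigma$ would feed itself. So the only used vector that can shorten $e$ is the one at the other end of $e$; call it $\sigma'$. Inequality (1) is tight at $e$, since otherwise we could decrease $x_\sigma$. It follows that $x_\sigma\le B+x_{\sigma'}$, where the last term is $0$ if $\sigma$ feeds no used vector. A chain of used vectors, each feeding the next, has at most $N$ members. Therefore $x_\sigma\le NB$ for all $\sigma$.

Each edge is thus shortened by at most $2NB$ in total, and (1) remains true with $\lambda$ replaced by $\lambda'=\min(\lambda,3NB)$, taken coordinatewise. Note that $T(\lambda')=X^{[3NB]}$.

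Starting from $\lambda'$, add each used vector $x_\sigma$ times, in an order in which every vector precedes those it feeds. Each coordinate first increases and then decreases, so it stays non-negative. Each addition is realized by contracting the two subdivision vertices next to $v$ on the two shortened ends.

Finally, decrease the coordinates to $\mu$ by contracting subdivision vertices with red neighbors. This could fail only when removing the last subdivision vertex from an edge $e$ whose ends are both anchors. However, slides do not affect such an edge, and shortenings cannot remove its last link either. So $\mu(e)=0$ only if $\lambda(e)=0$, and the situation does not occur. We reach $T(\mu)$ with red degree at most $3$ throughout. ∎

**Proposition 10.** *Given a connected $n$-vertex $(H,\mathcal P)$-graph $G$ with $|V(H)|=O(k)$, one can compute a $3$-sequence of $G$, or determine that none exists, in time $2^{O(k^2\log k)}+n^{O(1)}$.*

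*Proof.* We may assume that $G$ has red degree at most $3$. All of its nodes lie in $H$. Suppose that $\mathrm{tww}(G)\le3$, and traverse the sequence of Lemma 7 backwards, starting at the single vertex with $B=3$. Apply Lemma 8 to each of the $O(k)$ events and Lemma 9 to each stretch between them. Every application multiplies $B$ by $O(k)$. Hence there is an explicit $B=k^{O(k)}$ such that $\mathrm{tww}(G)\le3$ if and only if $\mathrm{tww}(G^{[B]})\le3$.

The algorithm shortens $G$ to $G^{[B]}$, which has $k^{O(k)}$ vertices. It then explores all trigraphs reachable by contractions while the red degree stays at most $3$ and the number of nodes stays within the bound of Lemma 7. By that lemma, applied to $G^{[B]}$, the search reaches a single vertex whenever a $3$-sequence exists. Each explored trigraph is described by its skeleton and $O(k)$ run lengths, which takes $O(k^2\log k)$ bits. The running time follows. ∎

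## 4 Rerouting the Paths

Once red degree $4$ is available, a path can be laid along any subcubic red structure. The basic operation is the following one, which also underlies the result on long subdivisions in [5].

**Observation 11** (Folding). *Let $q_0\dots q_{r+1}$ and $w_0\dots w_r$ be paths which share only the vertex $q_0=w_0$. Suppose that $q_1,\dots,q_r$ are links and that $w_1,\dots,w_r$ are red vertices of degree at most $3$. Contracting $q_j$ into $w_j$ for $j=1,\dots,r$ deletes $q_1,\dots,q_r$ and adds the red edge $w_rq_{r+1}$ if it is absent. Meanwhile, each $w_j$ has degree at most $4$, and no other red degree increases.*

*Proof.* After step $j$, the vertices $q_1,\dots,q_j$ are gone and the only added edge is $w_jq_{j+1}$. ∎

Fix an $(H,\mathcal P)$-graph $G$. The next definition describes what may take the place of its paths.

**Definition 12.** A *network* is a trigraph $U$ which contains $H$ as an induced subtrigraph and satisfies the following conditions, where vertices outside $H$ are called *outer*:

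- every outer vertex is red and has degree at most $3$;
- every terminal has at most one outer neighbor, and the other vertices of $H$ have none.

A *route* for $i\in[m]$ is an $s_i$–$t_i$ path in $U$ of length at least $2$ whose inner vertices are outer. A *routing* is a network together with a route $W_i$ of length at most $\ell_i$ for each $i\in[m]$.

Different routes may overlap. Note that $G$ with the paths $P_i$ is itself a routing.

**Lemma 13.** *Given a routing with network $U$ and a $d$-sequence of $U$, where $d\ge4$, one can compute a $d$-sequence of $G$ in polynomial time.*

*Proof.* Shorten each $P_i$ to length $|W_i|$, and let $G'$ be the result. By Observation 3, it suffices to find a $d$-sequence of $G'$. Let $G^+$ be obtained from $U$ by attaching the shortened paths to their terminals, using new inner vertices. Terminals have degree at most $3$ in $G^+$, and all other vertices of $U$ keep their red degrees.

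Fold the shortened paths one after another, the $i$-th onto the inner vertices of $W_i$. The edge added at the end of each folding is the last edge of $W_i$, which is already present. We thus reach $U$ with red degree at most $d$ and can continue with the given sequence. Since $G'$ is an induced subtrigraph of $G^+$, Observation 3 completes the proof. ∎

## 5 Establishing Theorem 1

Throughout this section, $d\ge4$ is an integer and $G$ is an $n$-vertex $(H,\mathcal P)$-graph with $|V(H)|\le112k$ and $m=|\mathcal P|\le4k$. By Lemma 13, $G$ has a $d$-sequence if and only if the network of some routing has one. In Subsections 5.1 and 5.2, we assume $\mathrm{tww}(G)\le d$ and find a routing with a simple $d$-sequence. Subsection 5.3 shows how to search for it.

### 5.1 Initial Setup

The *load* $f(v)$ of an outer vertex $v$ is the number of routes containing it.

**Definition 14.** A routing is *tight* if, among all routings whose network has twin-width at most $d$, it minimizes $\sum_i|W_i|$ and, subject to this, maximizes $\sum_v f(v)^2$.

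Fix a tight routing $(U,W_1,\dots,W_m)$. By Observation 3, we may assume that every outer vertex, and every edge incident to one, lies on a route. By minimality, any edge between two outer vertices of a route belongs to that route.

Let $A$ and $A'$ be the sets of inner vertices of a subpath of $W_i$ and a subpath of $W_j$, respectively, where $i\ne j$. We say that $W_i$ can *trade* $A$ for $A'$ if replacing the first stretch of vertices by the second turns $W_i$ into a walk in some network of twin-width at most $d$ that contains $U$.

**Lemma 15.** *If $W_i$ can trade $A$ for $A'$ and $W_j$ can trade $A'$ for $A$, then $A=A'$.*

*Proof.* Each of the two new walks contains a route. By the minimality of the total length, $|A|=|A'|$ and both walks are paths. The first trade changes $\sum_vf(v)^2$ by
$$\sum_{v\in A'\setminus A}(2f(v)+1)-\sum_{v\in A\setminus A'}(2f(v)-1).$$
The second changes it by the same expression with $A$ and $A'$ exchanged. The two changes add up to $2|A\triangle A'|$, and neither is positive by tightness. Hence $A=A'$. ∎

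Call an outer vertex *plain* if it is a link and both of its neighbors are outer links.

**Lemma 16.** *At most $4m^2$ outer vertices of $U$ are not plain.*

*Proof.* Suppose that two routes $W_i$ and $W_j$ meet, and let $x,y$ be the first and last vertex of $W_i$ on $W_j$. Lemma 15, applied within $U$, shows that $W_i[x,y]$ and $W_j[x,y]$ have the same vertices. As routes have no chords between outer vertices, these subpaths are equal. So any two routes that meet do so in a common subpath.

An outer vertex $v$ of degree $3$ lies on two routes which use different pairs of its edges, so $v$ is an end of their common subpath. There are therefore at most $m(m-1)$ such vertices. Every other non-plain outer vertex is adjacent to one of them or to a terminal. The total is at most $4m(m-1)+2m\le4m^2$. ∎

### 5.2 Counting Crossings

Fix any $d$-sequence $C$ of $U$. A *crossing* is a bag of $C$ that consists of exactly two vertices, both plain. Distinct crossings are disjoint. We first observe that crossings may be formed at the very beginning.

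**Lemma 17.** *Contracting any set of crossings in $U$ gives a trigraph of twin-width at most $d$.*

*Proof.* In each trigraph of $C$, contract those chosen crossings which have not yet been formed. After dropping repetitions, we obtain a contraction sequence of the required trigraph. The additional contractions merge disjoint pairs of singleton bags, each of which is a red vertex of degree at most $2$. By Observation 3, the merged vertices have degree at most $4\le d$, and no other red degree increases. ∎

The next lemma is the heart of the proof. It shows that a route can switch to another one at a crossing, at no cost in length.

**Lemma 18.**

1. *No route contains both vertices of a crossing.*
2. *For $i\neq j$, at most nine crossings have one vertex on $W_i$ and the other on $W_j$.*

*Proof.* (1) Suppose that $\{x,y\}$ is a crossing and that $x$ precedes $y$ on $W_i$. The successor $z$ of $y$ on $W_i$ is an outer link, because $y$ is plain. Hence adding the red edge $xz$ to $U$ gives a network $U'$. Contracting $x$ with $y$ has the same result in $U'$ as in $U$, so $\mathrm{tww}(U')\le d$ by Lemma 17. But the edge $xz$ shortens $W_i$, contradicting tightness.

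(2) Suppose that there are ten such crossings, and fix one, $\{x,y\}$, with $x$ on $W_i$ and $y$ on $W_j$. At most four other vertices lie within distance two of $x$ along $W_i$, and likewise for $y$ along $W_j$. Hence there is another such crossing $\{x',y'\}$ for which both $W_i[x,x']$ and $W_j[y,y']$ have length at least $3$. Let $A$ and $A'$ be the sets of inner vertices of these two subpaths.

Let $z,z'\in A'$ be the neighbors of $y$ and $y'$ on $W_j[y,y']$. They are distinct outer links. They also differ from $x$ and $x'$, which do not lie on $W_j$ by (1). Adding the red edges $xz$ and $x'z'$ to $U$ therefore gives a network $U'$.

Contract $x$ with $y$ in $U'$. Since $z$ is a neighbor of $y$, the new vertex has degree at most $4$. Now contract $x'$ with $y'$. The added edges have merged with $yz$ and $y'z'$, so the result is the same as that of contracting both crossings in $U$. By Lemma 17, $\mathrm{tww}(U')\le d$.

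Thus $W_i$ can trade $A$ for $A'$. Symmetrically, $W_j$ can trade $A'$ for $A$, and Lemma 15 gives $A=A'$. The neighbor of $x$ in $A$ is then an outer link lying on $W_j$. The route $W_j$ uses both edges of this link, so it contains $x$ as well as $y$. This contradicts (1). ∎

**Corollary 19.** *There is a set $K\supseteq V(H)$ of at most $|V(H)|+13m^2$ vertices of $U$ such that all vertices outside $K$ are links and every contraction in $C$ involves a bag that meets $K$.*

*Proof.* Let $K$ consist of $V(H)$, the non-plain outer vertices, and the vertices of all crossings. Every outer vertex lies on a route, so Lemma 18 allows at most $9\binom m2$ crossings. Together with Lemma 16, this gives the size bound.

A bag of size two that avoids $K$ would be a crossing, which is impossible. Every larger bag contains a bag of size two. So all non-singleton bags meet $K$, and the claim follows. ∎

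### 5.3 Contraction Sequences for Sketches

By Corollary 19, each trigraph in $C$ consists of $O(k^2)$ vertices whose bags meet $K$, together with untouched pieces of routes. We now describe such trigraphs without recording the lengths of these pieces. The lengths will be recovered afterwards by counting how many vertices were taken from each route.

**Definition 20.** A *marked trigraph* has a set of *core* vertices, and its other vertices, called *loose*, are partitioned into *strands*. A strand is a red path $v_1\dots v_r$, with $r\ge1$, attached by red edges $av_1$ and $v_rb$ to core vertices $a,b$. We allow $a=b$; if also $r=1$, the two edges coincide. Loose vertices have no further edges. Every strand carries a *label*, which is a subset of $[m]$.

- The *weight* $\mathrm{wt}(X)\in\mathbb N^m$ of a marked trigraph $X$ counts, in coordinate $i$, the vertices on strands whose label contains $i$.
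- The *sketch* of $X$ consists of the subtrigraph induced by the core and a multiset with one triple $(\{a,b\},\text{label},\min\{r,2\})$ for each strand.
- A *move* contracts a core vertex with any other vertex. The new vertex is a core vertex and keeps the name of a contracted core vertex. The remaining pieces of strands keep their labels. The *cost* of the move is the decrease in weight, a vector in $\{0,1\}^m$.

Marked trigraphs with the same sketch differ only in the sizes of strands having at least two vertices. In particular, the sketch determines whether the red degree is at most $d$.

**Lemma 21.** *Suppose that a move turns $X$ into $X'$, and let $Y'$ have the same sketch as $X'$. Then some $Y$ with the same sketch as $X$ can be turned into $Y'$ by a move of the same cost.*

*Proof.* We can obtain $Y'$ from $X'$ by resizing strands which have at least two vertices both before and after. The strands of $X'$ are disjoint subpaths of strands of $X$, and they avoid the contracted vertices. Resize these subpaths in the same way in $X$, and call the result $Y$. Every affected strand of $X$ has at least two vertices before and after, so the sketch is unchanged. Contracting the same pair in $Y$ gives $Y'$, at the same cost. ∎

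**Proposition 22.** *For every $d\ge4$, one can compute a $d$-sequence of $G$, or determine that none exists, in time $2^{O(dk^3\log k)}+n^{O(1)}$.*

*Proof.* A *template* consists of a network, routes $W_1,\dots,W_m$ of any lengths, and a core $K\supseteq V(H)$ of size at most $|V(H)|+13m^2$. We require that

- the routes cover all outer vertices and all edges incident to them;
- all vertices outside $K$ are links, and the strands they form have at most two vertices each.

Label each strand by the indices of the routes containing it, and put $\kappa_i=|V(W_i)\cap K|-1$. Any marked trigraph $Y$ with the same sketch as the template arises from it by lengthening strands. Hence $Y$ is a network, and its $i$-th route has length $\kappa_i+\mathrm{wt}(Y)_i$.

A template has at most $3|K|/2$ strands, and thus $O(k^2)$ vertices and $O(k^2)$ edges outside $H$. Each route is a subset of these edges, so the templates can be enumerated in time $2^{O(k^3)}$.

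*The digraph.* For a fixed template, define a digraph $D$ as follows. Its vertices are the sketches with core contained in $K$, red degree at most $d$, at most $|V(H)|^2$ black edges, and only labels that occur in the template. Such a sketch has at most $d|K|$ red edges and strands. Each edge or strand can be written with $O(\log k)$ bits, so $D$ has
$$Q=2^{O(dk^2\log k)}$$
vertices. There is an arc of cost $\gamma$ from one sketch to another if some move of cost $\gamma$ leads from a marked trigraph with the first sketch to one with the second.

To compute the arcs, apply Lemma 21 with a $Y'$ whose strands have at most two vertices. It shows that every arc is witnessed by a marked trigraph in which one strand has at most five vertices and all others have at most two. So $D$ can be built in time $Q^{O(1)}$.

*The algorithm.* For each template whose sketch belongs to $D$, look for a walk from that sketch to the sketch of a single core vertex without strands, whose total cost $\gamma$ satisfies
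$$\gamma_i\le\min\{Q,\ \ell_i-\kappa_i\}\qquad\text{for all }i\in[m].$$
This is a reachability problem on at most $Q(Q+1)^m$ pairs consisting of a sketch and a cost vector. If no template admits such a walk, report that $\mathrm{tww}(G)>d$.

*Soundness.* Suppose that a walk is found. Apply Lemma 21 along it backwards, starting with the single vertex. We obtain a marked trigraph $Y$ with the sketch of the template and a sequence of moves reducing $Y$ to one vertex. All its sketches lie in $D$, so it is a $d$-sequence. The final weight is zero, so $\mathrm{wt}(Y)=\gamma$. The routes in $Y$ therefore have lengths $\kappa_i+\gamma_i\le\ell_i$ and form a routing, whose size is $O(n)$ since they cover all outer vertices. Lemma 13 turns the sequence into a $d$-sequence of $G$.

*Completeness.* Suppose that $\mathrm{tww}(G)\le d$, and take $U$, $C$ and $K$ from Corollary 19. Shortening the strands of $U$ to at most two vertices gives a template with the same sketch as $U$. Every contraction in $C$ is a move, and contractions never increase the number of black edges. Hence $C$ gives a walk in $D$ of total cost $\mathrm{wt}(U)$, where $\kappa_i+\mathrm{wt}(U)_i=|W_i|\le\ell_i$.

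Delete closed subwalks until a path remains. Costs are non-negative, so no coordinate of the total cost increases. The path has fewer than $Q$ arcs, so every coordinate is also at most $Q$. The algorithm therefore finds a walk.

The running time is $2^{O(k^3)}\cdot Q^{O(m)}\cdot n^{O(1)}$. The stated bound follows from $m\le4k$ and the inequality $xy\le x^2+y^2$. ∎

### 5.4 Putting Everything Together

*Proof of Theorem 1.* Let $G_0$ be the input graph and $t=\mathrm{tww}(G_0)$. Theorem 5(1) handles the case $t\le2$. Otherwise, Theorem 5(2) gives an $(H,\mathcal P)$-graph $G$ of twin-width $t$.

Apply Proposition 10 to $G$. If it finds no $3$-sequence, apply Proposition 22 with $d=4,5,\dots$ until it succeeds. The first sequence found has width $t$, and Theorem 5(2) lifts it to $G_0$. The total time is $2^{O(tk^3\log k)}+n^{O(1)}$, and $t=O(\sqrt k)$ by Theorem 5(3). ∎

## 6 Establishing Theorem 2

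If one extra unit of width is allowed, there is no need to search for a network. We can build a suitable one from any contraction sequence of $H$.

**Lemma 23.** *Let $G$ be an $(H,\mathcal P)$-graph with $m\ge1$ paths, each of length at least $12\log(2m)+2$. Given a contraction sequence $C$ of $H$ of width $w$, one can compute in polynomial time a contraction sequence of $G$ of width at most $\max\{4,w+1\}$.*

*Proof.* We assign a *leader* to every bag of $C$ that contains terminals. Initially, each terminal leads its own bag. When two such bags merge, the leader $y$ of one with at least as many terminals as the other leads the union, and the other leader $x$ becomes a *child* of $y$. Let $\omega(x)$ be the number of terminals in the last bag led by $x$. The children $x$ of $y$ satisfy $\omega(x)\le\omega(y)/2$ and $\sum_x\omega(x)<\omega(y)$.

*The network.* Create a vertex $r_y$ for each terminal $y$. If $y$ has children, then by Kraft's inequality there is a rooted binary tree whose leaves are the vertices $r_x$ for the children $x$ of $y$, with $r_x$ at depth $\lceil\log(\omega(y)/\omega(x))\rceil$. Attach its root below $r_y$. Together these trees form a single rooted red tree $F$, in which each $r_y$ has at most one vertex directly below it.

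Let $h(x)$ be the depth of $r_x$ in $F$. The value of $\omega$ at least halves from parent to child, so the chain of children leading from the final leader to $x$ has at most $\log(2m)$ steps. A step from $y$ to its child $y'$ adds at most $\log(\omega(y)/\omega(y'))+2$ to the depth. The logarithms telescope, giving $h(x)\le3\log(2m)$.

Join each terminal $x$ to $r_x$ by a red path with $h(x)$ inner vertices, the *leg* of $x$. Together with $H$ and $F$, the legs form a network $U$. Any two terminals are connected through their legs and $F$ by a path of length at most $12\log(2m)+2$, so we have a routing. By Lemma 13, it remains to contract $U$ with width at most $\max\{4,w+1\}$.

*The sequence.* We follow $C$ and maintain the following invariant: the trigraph consists of the current trigraph of $C$, the tree $F$, and the legs of the current leaders, each attached to the bag it leads. Under this invariant, outer vertices have degree at most $3$ and all other vertices have red degree at most $w+1$.

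A contraction in which at most one bag contains terminals is performed directly. Suppose instead that $C$ merges the bags led by $x$ and $y$, with $x$ becoming a child of $y$. Consider the path which goes from $r_x$ up to $r_y$ in $F$ and then along the leg of $y$, stopping at the outer neighbor of the bag of $y$. Its length is
$$(h(x)-h(y))+h(y)=h(x),$$
which is the number of inner vertices on the leg of $x$. Fold that leg onto this path using Observation 11. The two bags now have the same unique outer neighbor, and contracting them restores the invariant.

When $C$ ends, a red subcubic tree remains. We finish by repeatedly contracting a leaf into its neighbor. ∎

*Proof of Theorem 2.* Let $G_0$ denote the input graph, and apply Theorem 5(2). If it returns a sequence of width at most $2$, we take $H'$ to be a single vertex and always output that sequence. Otherwise we obtain an $(H,\mathcal P)$-graph $G$.

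Move every path of length less than $12\log(8k)+2$ from $\mathcal P$ into $H$. This presents $G$ as an $(H',\mathcal P')$-graph with $|V(H')|=O(k\log k)$. By Observation 3, $\mathrm{tww}(H')\le\mathrm{tww}(G)=\mathrm{tww}(G_0)$. If $\mathcal P'$ is empty, then $H'=G$; otherwise Lemma 23 applies. In both cases, a sequence of $H'$ of width $w$ yields one of $G$, and hence of $G_0$, of width at most $\max\{4,w+1\}$.

For the last statement, Theorem 5(1) handles the case $\mathrm{tww}(G_0)\le2$. Otherwise, find an optimal sequence of $H'$ by trying all $2^{O(k\log^2k)}$ sequences. Its lift has width at most $\max\{4,\mathrm{tww}(G_0)+1\}=\mathrm{tww}(G_0)+1$. ∎

The logarithmic path length in this proof is of the right order. Subdividing every edge of $K_p$ at least $2\lceil\log p\rceil-1$ times gives twin-width at most $4$ [5], whereas subdividing every edge $\ell$ times, with $1\le\ell=o(\log p)$, gives unbounded twin-width [6]. These graphs have $k=\Theta(p^2)$, so cutting all paths to length $o(\log k)$ can cause an unbounded error.

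## 7 Concluding Remarks

Theorem 1 places the exact computation of twin-width in FPT for the feedback edge number, but it does not give a polynomial kernel. For twin-width at least $3$, our proofs show only that the paths can be cut to length $2^{O(k^{2.5}\log k)}$ without changing the twin-width. This bound comes from counting sketches, and we do not know whether a polynomial length suffices. It would also be interesting to close the gap between the running times of Theorems 1 and 2.

Beyond the feedback edge number, a natural next target is the feedback vertex number, with treewidth as the more distant goal. Our rerouting uses the fact that inner vertices of long paths have no other neighbors. This fails as soon as a single vertex may attach to a path in many places, so further ideas will be needed there.

## References

[1] J. Ahn, D. Chakraborti, K. Hendrey, and S. Oum. Twin-width of subdivisions of multigraphs. arXiv:2306.05334.

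[2] J. Balabán, R. Ganian, and M. Rocton. Computing twin-width parameterized by the feedback edge number. In *STACS 2024*, LIPIcs 289, 7:1–7:19. arXiv:2310.08243.

[3] J. Balabán, R. Ganian, and M. Rocton. Twin-width meets feedback edges and vertex integrity. In *IPEC 2024*, LIPIcs 321, 3:1–3:22. arXiv:2407.15514.

[4] J. Balabán, R. Ganian, and M. Rocton. Computing twin-width parameterized by the feedback edge number and vertex integrity. *SIAM J. Discrete Math.*, 39(4):2102–2141, 2025.

[5] P. Bergé, É. Bonnet, and H. Déprés. Deciding twin-width at most 4 is NP-complete. In *ICALP 2022*, LIPIcs 229, 18:1–18:20.

[6] É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width II: small classes. In *SODA 2021*, 1977–1996.

[7] É. Bonnet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM*, 69(1):3:1–3:46, 2022.

[8] D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. *SIAM J. Discrete Math.*, 20(2):463–501, 2006.

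[9] T. Depian, R. Ganian, J. Greilhuber, M. Gründel, and S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.

[10] R. Ganian and M. Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331, 2026.
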